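\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp stability of independence characterizations]{Sharp stability in characterizations\\ of the gamma, Kummer and related distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a number of transformations $F$ it is known that, when $X$ and $Y$ are independent, the components of $(U,V)=F(X,Y)$ are independent only if the laws of $X$ and $Y$ belong to a specific family. Normal, gamma, beta, generalized inverse Gaussian and Kummer laws are characterized in this way. These theorems give no information when $U$ and $V$ are only nearly independent.

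We prove that they are stable at the best possible rate. Up to a constant factor, the total variation distance from the law of $(X,Y)$ to the characterized family equals the total variation distance from the law of $(U,V)$ to the product of its marginals. The same holds for the Hellinger distance. No densities, moments or tail bounds are assumed. The constant depends only on $F$ and on a quantitative form of non-degeneracy, and for the Kac--Bernstein theorem it is absolute.

All these results come from one general theorem on diffeomorphisms between products of domains in $\R^d$, which also applies to the matrix Matsumoto--Yor property. A blow-up argument shows that near independence excludes fine structure at every scale. The linear rate then follows from a compactness property of the linearized equation and a change of measure.
\end{abstract}

\maketitle

\section{Introduction}
In 1955 Lukacs \cite{L55} showed that two independent, positive and non-degenerate random variables whose sum is independent of their quotient have gamma distributions. His theorem, and the earlier one of Kac \cite{K39} and Bernstein \cite{B41} on the sum and difference of normal variables, set a pattern: $X$ and $Y$ are independent, $(U,V)=F(X,Y)$ for a given transformation $F$, and independence of $U$ and $V$ identifies the laws of $X$ and $Y$. Let the Kummer law $\mathcal K(a,b,c)$ and the gamma law $\mathcal G(b,c)$ be given on $(0,\infty)$ by densities proportional to
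$$
x^{a-1}(1+x)^{-a-b}e^{-cx}\qquad\mbox{and}\qquad y^{b-1}e^{-cy}.
$$
Two independence properties link these laws, with $a,b,c>0$ in both.
\begin{itemize}
\item Koudou and Vallois in \cite{KV12}: $X\sim\mathcal K(a,b,c)$, $Y\sim\mathcal G(b,c)$ and
\begin{equation}\label{KV}
U=\tfrac{X(1+X+Y)}{(1+X)(X+Y)},\qquad V=X+Y.
\end{equation}
\item Hamza and Vallois in \cite{HV16}: $X\sim\mathcal K(a,b-a,c)$, $Y\sim\mathcal G(b,c)$ and
\begin{equation}\label{HV}
U=\tfrac{Y}{1+X},\qquad V=X(1+U).
\end{equation}
\end{itemize}
Piliszek and Weso{\l}owski \cite{PW18} proved that each property characterizes its laws among all positive non-degenerate variables. Equally general converses are known for the Matsumoto--Yor property \cite{MY01,LW00} and for a property of beta laws \cite{SW03}. They are also known for the three families of Yang--Baxter maps studied by Sasada and Uozumi \cite{SU24}, see \cite{LW24,KW25,KLPW25}.

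Exact independence is an idealization, so every such theorem raises the question of its stability. If $U$ and $V$ are nearly independent, must the laws of $X$ and $Y$ be near the characterized family, and how near? This is an old question of the theory, see the book \cite{KLR73} and the survey \cite{L77}. It has been studied most for linear forms and normal laws, for instance in \cite{Me68,Ga81,MK23}, where dependence is measured through distribution functions or characteristic functions. We know of no bound of optimal order with total variation on both sides, even for the Kac--Bernstein theorem, and of no stability bound for the Kummer or Matsumoto--Yor properties.

Throughout, $p\in\{1,2\}$. For finite measures $\mu,\nu$ with densities $f,g$ with respect to a measure $\rho$ we put
$$
d_p(\mu,\nu)=\Big(\int |f^{1/p}-g^{1/p}|^p\,d\rho\Big)^{1/p},\qquad
\Delta_p(U,V)=d_p(\P_{(U,V)},\,\P_U\otimes\P_V).
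$$
Thus $d_1$ is the total variation distance and $d_2$ is the Hellinger distance. For the transformation \eqref{HV} our result reads
\begin{equation}\label{intro}
\tfrac13\Delta_p(U,V)\le\inf_{a,b,c>0}\big[d_p(\P_X,\mathcal K(a,b-a,c))+d_p(\P_Y,\mathcal G(b,c))\big]\le C\Delta_p(U,V).
\end{equation}
The first inequality is elementary and shows that the rate cannot be improved. The second holds, with $C=C(\delta)$, for all independent positive $X,Y$ such that
\begin{equation}\label{nondeg}
\P\big(X,X',Y\in[\delta,1/\delta],\ |X-X'|\ge\delta\big)\ge\delta,
\end{equation}
where $X'$ is a copy of $X$ independent of $(X,Y)$. Every pair with non-degenerate $X$ satisfies \eqref{nondeg} for some $\delta>0$, and a condition of this kind is necessary (Rem. \ref{nec}).

The main results are Th. \ref{main} and Th. \ref{scalar}. The first gives the linear bound for a general transformation in any dimension, for laws in a weak neighbourhood of an exact solution with continuous positive densities. The second says that in dimension one, under a simple condition on the boundary behaviour of $F$, an exact characterization always implies the global bound. We deduce it for all the properties of positive variables mentioned above (Cor. \ref{kummer} and Cor. \ref{others}). The Kac--Bernstein theorem is stable with an absolute constant (Th. \ref{KB}), and the matrix Matsumoto--Yor property is locally stable (Cor. \ref{matrix}).

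The main difficulty is that $X$ and $Y$ are arbitrary. They could be discrete, or have densities oscillating at many scales, while being weakly close to smooth laws. Th. \ref{blow} shows that such structure always produces a definite amount of dependence. Our constants come from compactness arguments and are not explicit, and we do not treat weak metrics. The exact characterizations are used as input.

Several ingredients have known sources. Combining a local estimate with a compactness argument is the scheme of Bianchi and Egnell \cite{BE91} for the Sobolev inequality. The kernel of our linearized equation is the space of abelian relations of a web, whose role in exact characterizations was pointed out by Gyotoku \cite{Gy26}. Gaining continuity by integrating a functional equation is classical, see \cite{J05}. Blow-ups around a random point are used in the spirit of \cite{AM01}, and exponential changes of measure were applied to \eqref{HV} in \cite{PW18}.

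\section{Stability related to a general transformation}\label{general}
We use the following standard properties of $d_p$. It is a metric, it does not increase when a measurable map is applied to both measures, and $|\mu(E)^{1/p}-\nu(E)^{1/p}|\le d_p(\mu,\nu)$ for every set $E$. For probability measures it is subadditive on products, and $d_2^2\le d_1\le 2d_2$.

Let $\Omega_1,\dots,\Omega_4\subset\R^d$ be open and let $F=(u,v):\Omega_1\times\Omega_2\to\Omega_3\times\Omega_4$ be a $C^1$ diffeomorphism. We always assume:
\begin{enumerate}
\item[(A)] The blocks $u_x,u_y,v_x,v_y$ of $DF$ are invertible at every point.
\end{enumerate}
Then $F^{-1}$ satisfies (A) too, so the four variables play symmetric roles. For a quadruple $\nu=(\nu_1,\dots,\nu_4)$ of probability measures on $\Omega_1,\dots,\Omega_4$ let
$$
D_p(\nu)=d_p\big(F_*(\nu_1\otimes\nu_2),\,\nu_3\otimes\nu_4\big).
$$
We call $\nu$ a \emph{solution} if $D_p(\nu)=0$. A solution is \emph{regular} if all $\nu_i$ have continuous, strictly positive densities.

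In this section we fix a regular solution $\mu$, with densities $m_i$, and work on the probability space $(\Omega_1\times\Omega_2,\Pi)$, where $\Pi=\mu_1\otimes\mu_2$. The functions $w_1=x$, $w_2=y$, $w_3=u$, $w_4=v$ have laws $\mu_1,\dots,\mu_4$. For a quadruple $h$ of functions $h_i$ on $\Omega_i$ we write
$$
\|h\|_p=\sum_{i=1}^4\|h_i\|_{L^p(\mu_i)},\qquad Lh=h_1(x)+h_2(y)-h_3(u)-h_4(v).
$$
The operator $L$ is the linearization of the independence condition at $\mu$. Two further conditions will appear. The first concerns small scales and the second concerns tails.
\begin{enumerate}
\item[(G)] At every point, $DF$ maps some product of two non-degenerate centred normal laws on $\R^d$ to a product of normal laws.
\item[(E)] Let $k^n$ be quadruples of non-negative functions such that $\sup_n\|k^n\|_1<\infty$, $Lk^n\to0$ in $L^1(\Pi)$, and $\int_Kk^n_i\,d\mu_i\to0$ for every $i$ and every compact $K\subset\Omega_i$. Then $\|k^n\|_1\to0$.
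\end{enumerate}
Both are verified for our examples in Section \ref{special}.

By (A), for $i\ne j$ the map $(w_i,w_j)$ is a local diffeomorphism. Let $\omega\in C_c(\Omega_1\times\Omega_2)$. A partition of unity and a change of variables give kernels $\kappa_{ij}\in C_c(\Omega_i\times\Omega_j)$ such that
$$
\E(\omega\,h_j(w_j)\,|\,w_i=z)=\int\kappa_{ij}(z,z')h_j(z')\,\mu_j(dz'),\qquad i\ne j.
$$
In particular $\omega_i(z)=\E(\omega\,|\,w_i=z)$ is continuous. If $\omega$ increases to $1$, then $\omega_i$ increases to $1$, uniformly on compact sets. Conditioning $\omega\,Lh$ on $w_i$ we get
\begin{equation}\label{average}
\omega_ih_i=\pm\,\E(\omega\,Lh\,|\,w_i=\cdot\,)+\sum_{j\ne i}\pm\int\kappa_{ij}(\cdot,z')h_j(z')\,\mu_j(dz').
\end{equation}

\subsection{Stability through linearization}
We first treat measures which are close to $\mu$ in total variation. The starting point is a compactness property of $L$.

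\begin{theorem}\label{compact}
Assume {\rm(E)}. If $\sup_n\|h^n\|_p<\infty$ and $Lh^n\to0$ in $L^p(\Pi)$, then a subsequence of $(h^n)$ converges in the norm $\|\cdot\|_p$.
\end{theorem}
\begin{proof}
For $h=h^n$ the first term on the right of \eqref{average} tends to zero in $L^p$, and the integrals form bounded equicontinuous families. Hence a subsequence converges in $L^p$ on every compact set. Its limit $h$ satisfies $\|h\|_p<\infty$ and $Lh=0$. After subtracting $h$ we may assume that the limit is zero.

Choose compact sets $K_i^n$ which exhaust $\Omega_i$ so slowly that $\int_{K^n_i}|h_i^n|^p\,d\mu_i\to0$. Up to errors tending to zero in $L^p(\Pi)$, the functions $h_1^n(x)$ and $h_2^n(y)$ are supported by the disjoint sets $\{x\notin K_1^n,\ y\in K_2^n\}$ and $\{x\in K_1^n,\ y\notin K_2^n\}$. Therefore
$$
|h_1^n(x)+h_2^n(y)|^p-|h_1^n(x)|^p-|h_2^n(y)|^p\to0\quad\mbox{in }L^1(\Pi),
$$
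and the same holds for $h_3^n(u)$ and $h_4^n(v)$. Since $Lh^n\to0$, the functions $k_i^n=|h_i^n|^p$ satisfy the assumptions of (E). Thus $\|h^n\|_p\to0$.
\end{proof}

The next result shows that every solution of the linearized equation can be used for an exponential change of measure.

\begin{theorem}\label{tilt}
Assume {\rm(E)}. The space $\A=\{\varphi:\|\varphi\|_1<\infty,\ L\varphi=0\}$ is finite-dimensional and consists of quadruples of continuous functions. For every $\varphi\in\A$ there is $\theta>0$ such that $e^{\theta|\varphi_i|}\in L^1(\mu_i)$ for all $i$.
\end{theorem}
\begin{proof}
The unit ball of $\A$ is compact by Th. \ref{compact}, and continuity follows from \eqref{average}. There are also a constant $C$ and compact sets $K_i$ such that
\begin{equation}\label{apriori}
\|h\|_1\le C\|Lh\|_{L^1(\Pi)}+C\sum_i\int_{K_i}|h_i|\,d\mu_i\qquad\mbox{whenever }\|h\|_1<\infty.
\end{equation}
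Otherwise we could find $h^n$ with $\|h^n\|_1=1$, $Lh^n\to0$ and $h^n\to0$ in $L^1$ on compact sets, contrary to Th. \ref{compact}.

For $M\ge4$ let $G(s)=\min(s,M)$. We claim that
\begin{equation}\label{G}
|G(st)-G(s)-G(t)+1|\le|G(s)-1|\,|G(t)-1|,\qquad s,t>0.
\end{equation}
Let $s\ge t$. If $s\le M$ and $st\le M$, the two sides are equal. If $s\le M<st$, then $s>2$, $t>1$, and $M-s-t+1$ lies between $-(t-1)$ and $(s-1)(t-1)$. If $s>M$, the expression under the modulus on the left equals $1-G(t)$ for $t\ge1$, and lies between $-(M-1)(1-t)$ and $1-t$ for $t<1$. This proves \eqref{G}.

Take $\varphi\in\A$ and put $h_i=G(e^{\theta\varphi_i})-1$. Since $e^{\theta\varphi_1(x)}e^{\theta\varphi_2(y)}=e^{\theta\varphi_3(u)}e^{\theta\varphi_4(v)}$, inequality \eqref{G} gives
$$
|Lh|\le|h_1(x)h_2(y)|+|h_3(u)h_4(v)|.
$$
By independence, $\|Lh\|_{L^1(\Pi)}\le\|h\|_1^2$. As $\varphi_i$ is bounded on $K_i$, there is $\theta_0>0$, not depending on $M$, such that the last term in \eqref{apriori} is less than $1/(4C)$ for $|\theta|\le\theta_0$. For these $\theta$,
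$$
\|h\|_1<C\|h\|_1^2+\tfrac1{4C},
$$
so $\|h\|_1\ne1/(2C)$. But $\|h\|_1$ is continuous in $\theta$ and vanishes at $\theta=0$. Hence $\|h\|_1<1/(2C)$ for $|\theta|\le\theta_0$, and it remains to let $M\to\infty$.
\end{proof}

By H\"older's inequality there is a closed ball $\B\subset\A$, centred at zero, such that $\sup_{\varphi\in2\B}e^{|\varphi_i|}\in L^2(\mu_i)$. On $\B$ the map $\varphi\mapsto e^\varphi=(e^{\varphi_1},\dots,e^{\varphi_4})$ is therefore continuously differentiable for the norm $\|\cdot\|_p$, and its derivative at zero is the identity. For $\varphi\in\B$ the measures $e^{p\varphi_i}\mu_i$, once normalized, form a regular solution.

\begin{theorem}\label{local}
Assume {\rm(E)}. There are $\eta>0$ and $C$ such that for every quadruple $\nu$ with $\sum_id_1(\nu_i,\mu_i)\le\eta$ there is a regular solution $\mu'$ with
$$
\sum_id_p(\nu_i,\mu_i')\le CD_p(\nu).
$$
\end{theorem}
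\begin{proof}
We first show that, for quadruples $g$ with $\|g-1\|_p$ small enough,
\begin{equation}\label{fun}
\min_{\varphi\in\B}\|g-e^\varphi\|_p\le C\,\|g_1(x)g_2(y)-g_3(u)g_4(v)\|_{L^p(\Pi)}.
\end{equation}
Suppose that \eqref{fun} fails with $C=n$ for $g^n$, where $\|g^n-1\|_p\to0$. Let the minimum $t_n>0$ be attained at $\varphi^n$. Then $t_n\to0$ and $\varphi^n\to0$. Put $h^n=(g^n-e^{\varphi^n})/t_n$, so that $\|h^n\|_p=1$. We have
$$
g_1^ng_2^n-g_3^ng_4^n=t_n\big(h_1^ng_2^n+e^{\varphi_1^n}h_2^n-h_3^ng_4^n-e^{\varphi_3^n}h_4^n\big),
$$
where a function with index $i$ is evaluated at $w_i$. The two factors in each product are independent, so the bracket differs from $Lh^n$ by $o(1)$ in $L^p(\Pi)$. Hence $Lh^n\to0$, and by Th. \ref{compact} a subsequence of $(h^n)$ converges to some $\psi\in\A$. Along it $\varphi^n+t_n\psi\in\B$ for large $n$, and
$$
\|g^n-e^{\varphi^n+t_n\psi}\|_p=t_n\|h^n-\psi\|_p+o(t_n)=o(t_n).
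$$
This contradicts the minimality of $t_n$ and proves \eqref{fun}.

Now let $\eta\le1/4$ and write $\nu_i=f_i\mu_i+\nu_i^s$, where $\nu_i^s$ is singular. Let $s\le1/4$ be the largest of the four singular masses, say that of $\nu_1^s$, and let $N$ be a null set carrying $\nu_1^s$. The set $\{x\in N\}$ has measure $s$ under $\nu_1\otimes\nu_2$. By (A), all sections of its image under $F$, for fixed $u$ or for fixed $v$, are null. So the $\nu_3\otimes\nu_4$-measure of the image comes from $\nu_3^s\otimes\nu_4^s$ alone and is at most $s^2$. Thus $s^{1/p}\le D_p(\nu)+s^{2/p}$, which gives $s^{1/p}\le2D_p(\nu)$.

Put $g_i=f_i^{1/p}$. Then $\|g-1\|_p\le4\eta^{1/p}$. Comparing absolutely continuous parts, we see that the norm on the right of \eqref{fun} is at most $D_p(\nu)$. For small $\eta$ we thus find $\varphi\in\B$ with
$$
d_p(\nu_i,e^{p\varphi_i}\mu_i)\le\|g_i-e^{\varphi_i}\|_{L^p(\mu_i)}+s^{1/p}\le(C+2)D_p(\nu).
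$$
Normalizing $e^{p\varphi_i}\mu_i$ at most doubles this distance.
\end{proof}

\subsection{Stability through blow-up}
We now pass from weak closeness to closeness in total variation. The measures in the next theorem are not assumed to have densities.

\begin{theorem}\label{blow}
Assume {\rm(G)}. If $\nu_i^n\to\mu_i$ weakly for $i=1,\dots,4$ and $D_1(\nu^n)\to0$, then $d_1(\nu_i^n,\mu_i)\to0$ for all $i$.
\end{theorem}
\begin{proof}
Suppose that, along a subsequence, $\sum_id_1(\nu_i^n,\mu_i)>\gamma$ for some $\gamma\in(0,1/4)$. Denote by $\rho_n$ the variation of the signed measure $\nu_1^n\otimes\nu_2^n-(F^{-1})_*(\nu_3^n\otimes\nu_4^n)$. Its mass is $\varepsilon_n=D_1(\nu^n)\to0$. All measures are extended by zero outside their domains.

\emph{Step 1: choice of the scale.} Let $W=[0,1)^d$ and
$$
f_i^{n,r}(z)=\frac{\nu_i^n(z+rW)}{r^dm_i(z)},\quad z\in\Omega_i,\qquad\quad T_n(r)=\|f^{n,r}-1\|_1.
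$$
The function $T_n$ is continuous in $r>0$. By weak convergence and Scheff\'e's lemma, $\lim_{r\to0}\limsup_nT_n(r)=0$. For fixed $n$ the measures $f_i^{n,r}\mu_i$ tend vaguely to $\nu_i^n$ as $r\to0$, so $\liminf_{r\to0}T_n(r)>\gamma$. Hence, for large $n$, there are $r_n\to0$ with $T_n(r_n)=\gamma$. Write $f_i^n=f_i^{n,r_n}$. Then
\begin{equation}\label{scale}
\|f^n-1\|_1=\gamma,\qquad \int f_i^n\,d\mu_i\le1,\qquad f_i^n\mu_i\to\mu_i\ \mbox{ vaguely}.
\end{equation}

\emph{Step 2: uniform integrability.} Fix compact sets $K_1\subset\Omega_1$ and $K_2\subset\Omega_2$ with $\mu_2(K_2)\ge7/8$. The map $F$ is locally Lipschitz. Therefore there is $c$ such that, for large $n$ and $(x,y)\in K_1\times K_2$,
\begin{equation}\label{box}
f_1^n(x)f_2^n(y)\le c\,\big(g_3^n(u)g_4^n(v)+e_n(x,y)\big),
\end{equation}
where
$$
g_j^n(z)=r_n^{-d}\nu_j^n\{z':|z'-z|\le cr_n\},\qquad e_n(x,y)=r_n^{-2d}\rho_n\big((x,y)+r_n(W\times W)\big).
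$$
The Lebesgue integrals of $g_j^n$ are bounded in $n$, and that of $e_n$ is $\varepsilon_n$. By (A), the images of $\mu_2|_{K_2}$ under $u(x,\cdot)$ and $v(x,\cdot)$ have Lebesgue densities bounded uniformly in $x\in K_1$. So, by Markov's inequality, there is $M$ such that for all $n$ and $x\in K_1$ the set
$$
H^n_x=\{y\in K_2:\ g_3^n(u(x,y))\le M,\ g_4^n(v(x,y))\le M\}
$$
has $\mu_2$-measure at least $3/4$. Then $\int_{H_x^n}f_2^n\,d\mu_2\ge3/4-\gamma\ge1/2$. Integrating \eqref{box} over $y\in H^n_x$ and over $x$ in a Borel set $E\subset K_1$ we obtain
$$
\tfrac12\int_Ef_1^n\,d\mu_1\le cM^2\mu_1(E)+O(\varepsilon_n).
$$
By \eqref{scale} the mass of $f_1^n\mu_1$ outside a large compact set is uniformly small. Hence $(f_1^n)$ is uniformly integrable with respect to $\mu_1$. By symmetry the same holds for the other three sequences.

\emph{Step 3: blow-up at a random point.} On $(\Omega_1\times\Omega_2,\Pi)$ define random measures on $\R^d$ by
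$$
\sigma_i^n(E)=\frac{\nu_i^n(w_i+r_nE)}{r_n^d\,m_i(w_i)}.
$$
Note that $\sigma_i^n(W)=f_i^n(w_i)$. By Fubini's theorem $\E\,\sigma_i^n(E)\le|E|$, the Lebesgue measure of $E$. So these random measures are tight for the vague topology, and along a subsequence $(x,y,\sigma_1^n,\dots,\sigma_4^n)$ converges in law to some $(x,y,\sigma_1,\dots,\sigma_4)$. The limit has the following properties.
\begin{enumerate}
\item[(a)] $\E\,\sigma_i(E)\le|E|$. In particular $\sigma_i(\partial W)=0$ a.s., so the variables $f_i^n(w_i)$ converge jointly in law to $\sigma_i(W)$. By \eqref{scale}, $\P(\sigma_i\ne0)\ge1-\gamma$.
\item[(b)] $\sigma_1$ is independent of $\sigma_2$, and $\sigma_3$ is independent of $\sigma_4$.
\item[(c)] Each $\sigma_i$ is stationary. Indeed, translating $\sigma_i^n$ by a fixed vector $z$ amounts, up to a factor tending to $1$, to replacing $w_i$ by $w_i+r_nz$, whose law tends to $\mu_i$ in total variation.
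\item[(d)] With $A=DF(x,y)$ we have $A_*(\sigma_1\otimes\sigma_2)=|\det A|^{-1}\sigma_3\otimes\sigma_4$ a.s.
\end{enumerate}
To see (d), note that the maps $z\mapsto r_n^{-1}[F((x,y)+r_nz)-F(x,y)]$ and their inverses converge locally uniformly to $A$ and $A^{-1}$. Also $m_1(x)m_2(y)=m_3(u)m_4(v)|\det A|$. The measure $\rho_n$, rescaled in the same way as $\sigma_1^n\otimes\sigma_2^n$, gives to a bounded set $E\subset\R^{2d}$ a mass with expectation at most $|E|\varepsilon_n$. Testing against a countable dense family of functions in $C_c(\R^{2d})$ now yields (d).

\emph{Step 4: the limits are multiples of Lebesgue measure.} Let $B_R$ be the ball of radius $R$ about the origin. By (a), (c) and the spatial ergodic theorem \cite[Ch. 10]{Ka02}, $R^{-d}\sigma_i(B_R)$ converges a.s. to a finite limit, which is positive unless $\sigma_i=0$. Fix an outcome for which these limits exist, (d) holds, and $\sigma_1,\sigma_2\ne0$. Then $\sigma_3,\sigma_4\ne0$ too.

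Convolve the identity in (d) with the normal laws provided by (G). We get smooth positive functions $q_i$, the densities of normal convolutions of $\sigma_i$, such that
$$
q_1(s)q_2(t)=q_3(u_xs+u_yt)\,q_4(v_xs+v_yt),\qquad s,t\in\R^d.
$$
Let $H_j$ be the Hessian of $\log q_j$. Mixed differentiation in $s$ and $t$ gives
$$
u_x^{\top}H_3(s')u_y+v_x^{\top}H_4(t')v_y=0\qquad\mbox{for all }s',t'\in\R^d.
$$
By (A), $H_3$ and $H_4$ are constant. Hence every $\log q_i$ is a polynomial of degree at most two.

If this polynomial is unbounded above, then $\int_{B_R}q_i$ grows at least exponentially. If it is bounded above and not constant, then $\int_{B_R}q_i=O(R^{d-1})$. But this integral, like $\sigma_i(B_R)$, is of exact order $R^d$. So $q_i$ is a constant $c_i$, and by Fourier transformation of tempered measures $\sigma_i$ is $c_i$ times Lebesgue measure.

This was proved on the event $\{\sigma_1\ne0,\ \sigma_2\ne0\}=\{\sigma_3\ne0,\ \sigma_4\ne0\}$. By (a) and (b), each $\sigma_i$ is then a.s. a multiple $c_i\ge0$ of Lebesgue measure. By (d), $c_1c_2=c_3c_4$ a.s. Consequently
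$$
f_1^n(x)f_2^n(y)-f_3^n(u)f_4^n(v)\to0
$$
in probability. Each product consists of two independent uniformly integrable factors, so the convergence holds in $L^1(\Pi)$.

\emph{Step 5: conclusion.} Put $h^n=f^n-1$. By Step 4 and \eqref{scale},
$$
\|Lh^n\|_{L^1(\Pi)}\le\|h_1^n(x)h_2^n(y)-h_3^n(u)h_4^n(v)\|_{L^1(\Pi)}+o(1)\le\gamma^2+o(1).
$$
Use \eqref{average} with $0\le\omega\le1$. The integrals there tend to zero uniformly, because $h_j^n\mu_j\to0$ vaguely. Hence $\limsup_n\|\omega_ih_i^n\|_{L^1(\mu_i)}\le\gamma^2$. Let $\omega$ increase to $1$ and use Step 2. We obtain $\gamma=\|h^n\|_1\le4\gamma^2+o(1)$, which is impossible for $0<\gamma<1/4$.
\end{proof}

\begin{remark}
Step 4 fails without an assumption such as {\rm(G)}. The linear map $(x+y,\,x+2y)$ preserves the counting measure on $\mathbb Z^2$, so for this map lattices solve the equation in {\rm(d)}.
\end{remark}

\subsection{Stability through approximate independence}
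The two preceding theorems combine into the general result.

\begin{theorem}\label{main}
Let $F$ satisfy {\rm(A)} and {\rm(G)}, and let $\mu$ be a regular solution satisfying {\rm(E)}. There are a neighbourhood $\mathcal N$ of $(\mu_1,\mu_2)$ in the weak topology and a constant $C$ with the following property. If $X$ and $Y$ are independent, $(\P_X,\P_Y)\in\mathcal N$ and $(U,V)=F(X,Y)$, then for some regular solution $\mu'$
\begin{equation}\label{stab}
d_p(\P_X,\mu_1')+d_p(\P_Y,\mu_2')\le C\,\Delta_p(U,V).
\end{equation}
Conversely, for every solution $\mu'$ the left-hand side is at least $\frac13\Delta_p(U,V)$.
\end{theorem}
\begin{proof}
Otherwise there are pairs $(X_n,Y_n)$, with laws converging weakly to $\mu_1\otimes\mu_2$, for which \eqref{stab} fails with $C=n$ for all regular $\mu'$. The left-hand side is at most $4$, so $\Delta_p(U_n,V_n)\to0$. Let $\nu^n$ consist of the laws of $X_n,Y_n,U_n,V_n$. Then $\nu_i^n\to\mu_i$ weakly and $D_p(\nu^n)=\Delta_p(U_n,V_n)$. By Th. \ref{blow} the convergence holds in total variation, and Th. \ref{local} gives a contradiction.

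For the converse, the left-hand side of \eqref{stab} bounds $d_p(\P_{(U,V)},\mu_3'\otimes\mu_4')$. Hence it also bounds each of $d_p(\P_U,\mu_3')$ and $d_p(\P_V,\mu_4')$. Now use the triangle inequality.
\end{proof}

\section{Stability related to particular independence properties}\label{special}
Until Subsection \ref{mat} we take $d=1$ and let the $\Omega_i$ be open intervals, whose closures are taken in $[-\infty,\infty]$. Each of the rectangles $\Omega_1\times\Omega_2$ and $\Omega_3\times\Omega_4$ has four vertices and four open sides. We identify a side with the endpoint which defines it. In this setting (G) and (E) follow from a condition on $F$ alone.
\begin{enumerate}
\item[(B)] The maps $F$ and $F^{-1}$ extend continuously to the open sides. Each of the eight sides is either \emph{collapsed} to a vertex, or mapped homeomorphically onto an open side of the other rectangle.
\end{enumerate}
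In the second case we say that the two sides are \emph{paired}. By continuity, $F$ and $F^{-1}$ are mutually inverse on paired sides. In particular a side is paired with at most one side.

\subsection{From characterization to stability}
Given a regular solution $\mu$, we equip each side with the measure $\mu_i$ of the coordinate which varies along it.

\begin{lemma}\label{sides}
Let $F$ satisfy {\rm(A)} and {\rm(B)}, and let $\mu$ be a regular solution. Then $u_xu_yv_xv_y<0$, and no pairing carries the measure on one side to the measure on the other. Conditions {\rm(G)} and {\rm(E)} hold.
\end{lemma}
\begin{proof}
Let $(X,Y)$ have law $\mu_1\otimes\mu_2$. The four derivatives have constant signs. If their product were positive, then after reflecting some of the variables both $u$ and $v$ would increase strictly in $x$ and in $y$. Then $\arctan U$ and $\arctan V$ would be positively correlated. So the product is negative, and (G) holds with any variances $t_1,t_2>0$ such that $u_xv_xt_1+u_yv_yt_2=0$.

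Suppose, for instance, that the side $x=e$ is paired with a side on which $v$ is constant. By monotonicity $u(e,Y)$ is either always smaller or always larger than $U=u(X,Y)$. So it cannot have the law $\mu_3$. The other cases are the same.

Let $k^n$ be as in (E). Along a subsequence $k_i^n\mu_i$ converges weakly on the closure of $\Omega_i$ to a measure $\alpha_i$ carried by the two endpoints. Since $Lk^n\to0$, the continuous mapping theorem gives
$$
F_*(\alpha_1\otimes\mu_2+\mu_1\otimes\alpha_2)=\alpha_3\otimes\mu_4+\mu_3\otimes\alpha_4.
$$
The right-hand side gives no mass to vertices, so $\alpha_1$ and $\alpha_2$ vanish at collapsed sides. They also vanish at paired sides, since otherwise restricting the identity to the image side would contradict the previous paragraph. Thus all $\alpha_i$ are zero, and (E) follows.
\end{proof}

In dimension one the weak neighbourhood of Th. \ref{main} can be replaced by a non-degeneracy condition which says nothing about tails.

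\begin{theorem}\label{scalar}
Let $F$ satisfy {\rm(A)} and {\rm(B)}, with at least one paired side. Assume that
\begin{enumerate}
\item[(C)] a regular solution exists, and every solution $\nu$ with non-degenerate $\nu_1$ is regular.
\end{enumerate}
Then for every compact $K\subset\Omega_1\times\Omega_2$ and every $\delta>0$ there is a constant $C$ with the following property. If $X,X',Y$ are independent, $X'\stackrel{d}{=}X$ and
\begin{equation}\label{spread}
\P\big((X,Y)\in K,\ (X',Y)\in K,\ |X-X'|\ge\delta\big)\ge\delta,
\end{equation}
then \eqref{stab} holds for some regular solution $\mu'$.
\end{theorem}
\begin{proof}
Suppose that $(X_n,Y_n)$ satisfies \eqref{spread} and that \eqref{stab} fails for it with $C=n$. Then $\Delta_p(U_n,V_n)\to0$. Along a subsequence $(X_n,Y_n,U_n,V_n)$ converges in law, in the product of the closed intervals, to some $(X,Y,U,V)$. Here $X,Y$ are independent and so are $U,V$. By (B), almost surely $(U,V)=F(X,Y)$ unless $(X,Y)$ is a vertex, and $(X,Y)=F^{-1}(U,V)$ unless $(U,V)$ is a vertex. Condition \eqref{spread} passes to the limit, since it concerns a closed set.

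It follows that the events $\{(X,Y)\in\Omega_1\times\Omega_2\}$ and $\{(U,V)\in\Omega_3\times\Omega_4\}$ coincide and have positive probability. Given this event, the laws of the four variables form a solution $\mu$ with non-degenerate $\mu_1$. By (C) it is regular.

Call a side \emph{charged} if the corresponding variable takes the corresponding endpoint with positive probability. If two sides are paired, then $(X,Y)$ lies on the first exactly when $(U,V)$ lies on the second. Were this event of positive probability, the conditional laws would be the measures on the two sides, contrary to Lemma \ref{sides}. So paired sides are not charged.

After reflections we may assume that $u_x,v_x,v_y>0>u_y$, and then $x_u,x_v,y_v>0>y_u$. Denote lower and upper endpoints by the subscripts $-$ and $+$, and arrange the eight sides in the cycle
$$
x_-,\ v_-,\ y_-,\ u_+,\ x_+,\ v_+,\ y_+,\ u_-.
$$
By monotonicity a collapsed side goes to the vertex formed by its two neighbours in the cycle. For example, $u$ and $v$ both decrease as $x\downarrow x_-$, so the vertex for $x_-$ is $(u_-,v_-)$. A charged side is collapsed, so both its neighbours are charged. Thus one charged side would make all sides charged, including a paired one.

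Hence no side is charged, and the laws of $X_n$ and $Y_n$ converge weakly to $\mu_1$ and $\mu_2$. This contradicts Th. \ref{main}, which applies by Lemma \ref{sides}.
\end{proof}

If $\nu_1$ is non-degenerate in a solution, then so is $\nu_2$, for otherwise $U$ and $V$ would be strictly monotone functions of $X$. Therefore (C) is exactly what the characterization theorems provide.

\subsection{The Hamza--Vallois and Koudou--Vallois properties}
We use the result of \cite{PW18}: if $X,Y$ are independent, positive and non-degenerate, and the variables $U,V$ in \eqref{KV} or in \eqref{HV} are independent, then $X$ and $Y$ have the laws listed with these formulas.

\begin{corollary}\label{kummer}
For every $\delta>0$ there is $C$ such that the following holds for all independent positive $X,Y$ satisfying \eqref{nondeg}. For $U,V$ defined by \eqref{HV} there exist $a,b,c>0$ with
$$
d_p(\P_X,\mathcal K(a,b-a,c))+d_p(\P_Y,\mathcal G(b,c))\le C\Delta_p(U,V).
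$$
For $U,V$ defined by \eqref{KV} there exist $a,b,c>0$ with
$$
d_p(\P_X,\mathcal K(a,b,c))+d_p(\P_Y,\mathcal G(b,c))\le C\Delta_p(U,V).
$$
\end{corollary}
\begin{proof}
The map \eqref{HV} is an involution of $(0,\infty)^2$ with $u_y,v_x,v_y>0>u_x$. The map \eqref{KV} has the inverse
$$
x=\tfrac{uv}{1+v-uv},\qquad y=v-x,\qquad (u,v)\in(0,1)\times(0,\infty).
$$
For this map $\log u=f(x)-f(x+y)$, where $f(x)=\log\frac{x}{1+x}$ is strictly concave and increasing, so $u_x,v_x,v_y>0>u_y$. Condition (B) is read from these formulas, see the first two rows of Table \ref{tab}. Condition (C) is the result of \cite{PW18}. Now apply Th. \ref{scalar}.
\end{proof}

\begin{table}[ht]
$$
\begin{array}{l|cccc}
 & x=x_- & x=x_+ & y=y_- & y=y_+\\ \hline
\mbox{Hamza--Vallois} & (y,0) & (0,\infty) & (0,x) & (\infty,\infty)\\
\mbox{Koudou--Vallois} & (0,y) & (1,\infty) & (1,x) & (\frac{x}{1+x},\infty)\\
\mbox{Lukacs} & (0,y) & (1,\infty) & (1,x) & (0,\infty)\\
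\mbox{Matsumoto--Yor} & (1/y,\infty) & (0,0) & (1/x,0) & (0,1/x)\\
\mbox{beta} & (1-y,1) & (1,1-y) & (1,1) & (0,1-x)\\
\mbox{Yang--Baxter} & (\beta y/\alpha,0) & (y,\infty) & (0,\alpha x/\beta) & (\infty,x)
\end{array}
$$
\caption{Values of $F$ on the four sides.}\label{tab}
\end{table}

\begin{remark}
The mutual information $I(U;V)$ is at least $\Delta_2(U,V)^2$. Hence it bounds, up to a constant, the squared Hellinger distance from $(X,Y)$ to the Kummer--gamma family, and in particular the masses of the singular parts of $\P_X$ and $\P_Y$. Recall also that about $d_2^{-2}$ observations are needed to tell two given laws apart. So, up to a constant factor, telling $\P_{(U,V)}$ from the product of its marginals takes no more observations than telling $\P_{(X,Y)}$ from the nearest Kummer--gamma law.
\end{remark}

\begin{remark}\label{nec}
The constant has to depend on $\delta$. In \eqref{HV} take $X=\varepsilon X_0$ and $Y=\varepsilon Y_0$, where $X_0,Y_0$ have continuous densities with compact supports in $(0,\infty)$. After rescaling, the map converges in $C^1$ to $(x,y)\mapsto(y,x)$ as $\varepsilon\to0$, so $\Delta_p(U,V)\to0$. The distance from $\P_Y$ to the gamma family is positive and does not depend on $\varepsilon$.
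\end{remark}

\subsection{The Lukacs, Matsumoto--Yor, beta and Yang--Baxter properties}
For each map below it is known that, if $X,Y$ are independent and non-degenerate, then $U,V$ are independent exactly for a three-parameter family of laws with continuous positive densities.
\begin{itemize}
\item $F=\big(\frac{x}{x+y},\,x+y\big)$ on $(0,\infty)^2$: gamma laws \cite{L55}.
\item $F=\big(\frac1{x+y},\,\frac1x-\frac1{x+y}\big)$ on $(0,\infty)^2$: generalized inverse Gaussian (GIG) and gamma laws \cite{LW00}.
\item $F=\big(\frac{1-y}{1-xy},\,1-xy\big)$ on $(0,1)^2$: beta laws \cite{SW03}.
\item The Yang--Baxter maps $H_I^+$, $H_{II}^+$, $H_{III,A}$ of \cite{SU24} on $(0,\infty)^2$: generalized second kind beta laws \cite{KLPW25}, Kummer laws \cite{KW25} and GIG laws \cite{LW24}, respectively. For positive $\alpha\ne\beta$ these maps are
$$
F=\Big(\frac y\alpha\cdot\frac{\beta+\alpha z}{1+z},\ \frac x\beta\cdot\frac{\alpha+\beta z'}{1+z'}\Big),
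$$
with $(z,z')$ equal, in the same order, to
$$
\Big(\frac{x(1+\beta y)}{1+y},\frac{y(1+\alpha x)}{1+x}\Big),\qquad\Big(\frac{x}{1+y},\frac{y}{1+x}\Big),\qquad\Big(\frac xy,\frac yx\Big).
$$
\end{itemize}

\begin{corollary}\label{others}
For each of these maps, every pair of independent $X,Y$ satisfying \eqref{spread} obeys \eqref{stab} for some $\mu'$ in the characterized family, with $C=C(F,K,\delta)$.
\end{corollary}
\begin{proof}
The inverse of the Lukacs map is $(uv,(1-u)v)$, and the other maps are involutions. Condition (B) is read from the formulas, see Table \ref{tab}, and (C) is the quoted characterization. For the first three maps (A) is immediate.

For the Yang--Baxter maps $u_x\ne0$, because $z_x>0$ and $\alpha\ne\beta$. The derivative of $\log\frac{\beta+\alpha z}{1+z}$ in $\log z$ lies in $(-1,1)$, and the derivative of $\log z$ in $\log y$ lies in $[-1,1]$. Hence $u_y>0$. The same argument applies to $v$, so Th. \ref{scalar} can be used.
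\end{proof}

\subsection{The Kac--Bernstein property}
For $F=(x+y,x-y)$ all sides are collapsed, so Th. \ref{scalar} does not apply. Affine invariance gives a stronger result instead. We use the classical fact that the only solutions are normal laws with a common variance, possibly zero \cite{KLR73}.

\begin{theorem}\label{KB}
There is an absolute constant $C$ such that for all independent real $X,Y$ there exist $a,b\in\R$ and $s\ge0$ with
$$
d_p(\P_X,N(a,s^2))+d_p(\P_Y,N(b,s^2))\le C\,\Delta_p(X+Y,X-Y).
$$
\end{theorem}
\begin{proof}
Let $Q(r)=\sup_{a,b}\P(|X-a|\le r,\ |Y-b|\le r)$. As $r\downarrow0$ it decreases to the largest atom $Q(0)$ of $(X,Y)$.

First suppose that $Q(0)\ge0.9$, and place this atom at the origin. Put $q=1-Q(0)$. If exactly one of $X,Y$ is non-zero, then both $U$ and $V$ are non-zero. Hence
$$
\P(U\ne0,V\ne0)\ge q-q^2\ge0.9\,q,\qquad\P(U\ne0)\P(V\ne0)\le q^2\le0.1\,q.
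$$
So $\Delta_p(U,V)\ge0.6\,q^{1/p}$. With $a=b=s=0$ the left-hand side of the assertion is at most $4q^{1/p}$, and $C=7$ suffices in this case.

Suppose now that the assertion fails with $C=n$ for $(X_n,Y_n)$. For $n\ge7$ we have $Q(0)<0.9$. After a common rescaling and translations we may assume that $Q(1)<0.9$ and $\P(|X_n|\le2,\ |Y_n|\le2)\ge0.8$. Pass to a limit $(X,Y,U,V)$ as in the proof of Th. \ref{scalar}, and let $q_1,\dots,q_4$ be the probabilities that these variables are infinite. Then
$$
(1-q_1)(1-q_2)=(1-q_3)(1-q_4)\ge0.8,
$$
so $q=\max_iq_i\le0.2$. If exactly one of $X,Y$ is infinite, then both $U$ and $V$ are infinite, and the same holds with the two pairs exchanged. This gives $0.8\,q\le q^2$, so $q=0$.

The limit is therefore a solution. It is not a point mass, because $Q(1)<0.9$ for all $n$. So it is normal with positive variance, and Lemma \ref{sides} and Th. \ref{main} give a contradiction.
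\end{proof}

\subsection{Remark on the matrix version}\label{mat}
Let $\Omega$ be the cone of positive definite real $\ell\times\ell$ matrices. The map
$$
F(x,y)=\big((x+y)^{-1},\ x^{-1}-(x+y)^{-1}\big)
$$
is an involution of $\Omega^2$. For $q>(\ell-1)/2$ and $a,b\in\Omega$ let $\mu_1$ and $\mu_2$ be the GIG and Wishart laws with densities proportional to
$$
(\det x)^{-q-\frac{\ell+1}2}e^{-\tr(ax+bx^{-1})}\qquad\mbox{and}\qquad(\det y)^{q-\frac{\ell+1}2}e^{-\tr(ay)}.
$$
By \cite{LW00} they give a solution, in which $(\mu_3,\mu_4)$ has the same form with $a$ and $b$ exchanged. By \cite{Ko17} every regular solution is of this form.

\begin{corollary}\label{matrix}
Every such pair $(\mu_1,\mu_2)$ has a weak neighbourhood on which \eqref{stab} holds, with a fixed constant $C$ and with $(\mu_1',\mu_2')$ a GIG--Wishart pair of the same form.
\end{corollary}
\begin{proof}
We check the assumptions of Th. \ref{main}. Put $s=x+y$ and let $R_x$ be the operator $h\mapsto xhx$ on symmetric matrices. For the trace inner product, $R_x$ and $R_s-R_x$ are positive definite. We have
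$$
du=-R_s^{-1}(dx+dy),\qquad dv=(R_s^{-1}-R_x^{-1})\,dx+R_s^{-1}dy,
$$
which gives (A). If $dx$ and $dy$ are independent with covariances $R_x$ and $R_s-R_x$, then $du$ and $dv$ are uncorrelated. This gives (G).

Let $k^n$ be as in (E). Along a subsequence the masses of $k_i^n\mu_i$ converge to numbers $\tau_i$. Also $k_1^n\mu_1$ and $k_2^n\mu_2$ converge vaguely on the closed cone to measures $\alpha_1,\alpha_2$ carried by its boundary. Testing $Lk^n\to0$ against functions of $s=u^{-1}$ with compact support in $\Omega$ we obtain
$$
\alpha_1*\mu_2+\mu_1*\alpha_2=\tau_4\,\mu_1*\mu_2.
$$
Under $\mu_1*\mu_2$ all moments of $\tr s^{-1}$ are finite, since $s^{-1}$ has the law $\mu_3$. If $z$ is singular, $\xi$ is a unit vector in its kernel and $Y\sim\mu_2$, then $\tr(z+Y)^{-1}\ge1/(\xi^\top Y\xi)$. The variable $\xi^\top Y\xi$ has a gamma law of shape $q$, so the $q$th moment of $\tr(z+Y)^{-1}$ is infinite. Hence $\alpha_1=0$. Laplace transforms now give $\alpha_2=\tau_4\mu_2$, and so $\tau_4=0$. Since $F$ is an involution, $\tau_2=0$ as well.

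Thus $k_1^n(x)-k_3^n(u)\to0$ in $L^1(\Pi)$ and $\tau_1=\tau_3$. Choose a compact $K\subset\Omega$ with $\mu_2(K),\mu_4(K)\ge3/4$. Under $k_1^n(x)\Pi$ the set $\{y\in K,\ v\in K\}$ then has mass at least $\tau_1/2-o(1)$. By the identity $v^{-1}=x+xy^{-1}x$, on this set $x$ stays in a compact subset of $\Omega$. So the mass tends to zero, $\tau_1=\tau_3=0$, and (E) holds.
\end{proof}

\end{document}
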